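\documentclass[pra,preprint,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\theorembodyfont{\normalfont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\poly}{{\rm poly}}
\newcommand{\Ex}{\mathop{\mathbb{E}}}

\begin{document}
\title{Impossibility of approximately blind delegated quantum computing
for a client with few quantum operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A client can delegate a quantum circuit of size $N$ with perfect privacy
by preparing $O(N)$ single qubits. She can also stay classical and reveal
the $O(N)$ bits that describe the circuit. Can she do much better than
both? We show that one of the two prices must be paid almost in full.
Consider a protocol with polynomially many rounds in which the client
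obtains the right answer with probability $(1+\beta)/2$, performs $q$
elementary quantum operations on average, and leaks at most $\ell$ bits
up to statistical error $\epsilon$. If $\beta-\epsilon\ge1/\poly(N)$ and
$\ell+q\le(\beta-\epsilon)N^{1-\delta}$ for a constant $\delta>0$, then
${\rm BQP}\subseteq{\rm NP}/\poly\cap{\rm coNP}/\poly$. The exponent of
$N$ and the dependence on $\beta-\epsilon$ are optimal. If $\ell$ and $q$
are worst-case bounds, then $\ell+q\le N^{1-\delta}$ already implies
${\rm BQP}\subseteq{\rm P}^{\rm NP}/\poly$, for every inverse-polynomial
$\beta-\epsilon$. Earlier no-go theorems required essentially zero
leakage, and the known lower bound on the number of qubits sent by the
client was superlogarithmic.
\end{abstract}

\maketitle

\section{Introduction}
Suppose that Alice has designed a quantum circuit that tests a property
of a new molecule, and that the only machine large enough to run it
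belongs to Bob. The design is valuable, so she wants to keep it from him.
She is ready to compromise, however. She can afford a small amount of
quantum work, and she will tolerate his learning a small part of the
design. Does the compromise help her?

The protocol of Broadbent, Fitzsimons, and Kashefi~\cite{BFK} hides
everything except the dimensions of the circuit, even from a
computationally unbounded Bob. For a circuit of size $N$, Alice prepares
and sends $O(N)$ single qubits. Other protocols let her measure
qubits~\cite{MF} or send weak coherent pulses~\cite{DKL} instead. They
make each of her quantum actions easier, but the number of actions is
still at least proportional to $N$.

There is good evidence that this number cannot be zero. Morimae and
Koshiba~\cite{MK} studied a perfectly blind one-round protocol in which
Bob returns one bit to a classical Alice, and showed that it would imply
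${\rm BQP}\subseteq{\rm NP}$. Aaronson, Cojocaru, Gheorghiu, and
Kashefi~\cite{ACGK} allowed polynomially many rounds of long messages.
By a theorem of Abadi, Feigenbaum, and Kilian~\cite{AFK}, perfect
blindness then implies
${\rm BQP}\subseteq{\rm NP}/\poly\cap{\rm coNP}/\poly$. Mu and
Vasudevan~\cite{MV} proved the same upper bound for instance-hiding
proofs with a small statistical hiding error.

Much less is known once Alice compromises. Ref.~\cite{ACGK} asks whether
a quantum message of logarithmic or polylogarithmic length is enough for
a client who cannot do BQP computations herself. Poshtvan
{\it et al.}~\cite{SBQC} showed that, for protocols that hide as much as
that of Ref.~\cite{BFK}, the number of unknown states sent to the server
must be superlogarithmic. These results leave room for a protocol that
sends $\log^2N$ qubits, or for a classical one that leaks $\log^2N$ bits.

In this paper we close this exponential gap up to a factor $N^\delta$,
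for every $\delta>0$. We show that the number of leaked bits plus the
number of Alice's quantum operations cannot be bounded by $N^{1-\delta}$
unless ${\rm BQP}\subseteq{\rm NP}/\poly\cap{\rm coNP}/\poly$
(Theorem~\ref{thm1}). The theorem also gives the dependence on the
success probability and on the statistical error, and a simple protocol
matches it (Proposition~\ref{opt}). When the bounds hold in the worst
case, not even an inverse-polynomial advantage is possible unless
${\rm BQP}\subseteq{\rm P}^{\rm NP}/\poly$ (Theorem~\ref{thm2}). This
answers the question of Ref.~\cite{ACGK} negatively, under that
assumption, for clients who send single-qubit states.
Corollary~\ref{cor2} treats short entangled messages. Both containments
fail relative to an oracle of Ref.~\cite{AIK}, as we explain in the
Discussion.

\section{Setup}
A {\it program} of shape $(w,d)$ is a circuit $C$ with $d$ layers on a
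line of $w$ qubits. Its gates are $H$, $T$, and CNOT between neighbors,
and qubits may idle. Its size is $N=wd$, and it has an $O(N)$-bit
description. The program is {\it valid} if measuring the first qubit of
$C|0^w\rangle$ gives some bit $f(C)$ with probability at least $2/3$.
Alice holds a valid program and wants to learn $f(C)$. The shape is
public.

Alice is a classical polynomial-time machine that controls a quantum
device. Bob's computational power is unlimited. A protocol runs as
follows.
\begin{itemize}
\item[1.]
Alice draws a uniformly random string $r\in\{0,1\}^m$, $m=\poly(N)$.
Bob and the device start in a joint state that depends only on the shape.
\item[2.]
For at most $\poly(N)$ steps, Alice computes a request from $C$, $r$, and
the earlier replies. A request is of one of two kinds. It may be a
classical message to Bob, who returns a classical message, both of
polynomial length. Or it may be an {\it operation}, which is an
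$O(\log N)$-bit instruction to the device, which returns an
$O(\log N)$-bit outcome. In each step Bob and the device may undergo any
quantum process, including an exchange of qubits, that is determined by
the shape and by the requests and replies so far.
\item[3.]
Alice computes an output bit $b$ from $C$, $r$, and the replies.
\end{itemize}
Typical operations are preparing and sending a qubit, measuring a
received qubit, and applying a two-qubit gate, each specified to
inverse-polynomial precision. The protocol has {\it average cost} $q$ if
for every valid $C$ the expected number of operations is at most $q$. It
has {\it worst-case cost} $q$ if that number never exceeds $q$. A
classical client has $q=0$.

The {\it transcript} $\tau$ is the list of classical messages between
Alice and Bob. The {\it log} $\lambda$ lists the step number,
instruction, and outcome of each operation. Each entry of the log has
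$\kappa=O(\log N)$ bits. The {\it record} $v=(\tau,\lambda)$ determines
all requests and replies, in order. We write $P_C(v,b)$ for the
distribution of the record and the output when Bob is honest, and
$P_C(\tau)$ for the marginal of the transcript. Logarithms are to base
two, and $a_+=\max\{a,0\}$.

\begin{definition}
\label{def1}
{\rm [Correctness]}
A protocol has advantage $\beta$ if $b=f(C)$ with probability at least
$(1+\beta)/2$ for every valid $C$.
\end{definition}

\begin{definition}
\label{def2}
{\rm [Blindness]}
A protocol is $(\ell,\epsilon)$-blind if for every valid $C$ there is a
distribution $R_C(\tau)$, within total variation distance $\epsilon$ of
$P_C(\tau)$, with the following property. If $C$ is drawn from any
distribution on valid programs of one shape and $\tau$ is drawn from
$R_C$, then $I(C;\tau)\le\ell$. The protocol is {\it strongly}
$(\ell,\epsilon)$-blind if, moreover, for each shape there is a
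distribution $Q$ with $R_C(\tau)\le2^\ell Q(\tau)$ for all valid $C$ and
all $\tau$.
\end{definition}

The parameters $\beta,\epsilon,\ell,q$ are functions of the shape.
Perfect blindness gives $\ell=\epsilon=0$, and statistical blindness
gives $\ell=0$. For $\ell=0$ the two versions of Definition~\ref{def2}
coincide.

These requirements are weak, which makes the impossibility results
stronger. Only the honest Bob is considered, and only his classical
transcript is constrained. A bound on the trace distance or on the Holevo
information of his whole view implies the corresponding bound for $\tau$
by data processing. We do not ask that Alice can verify the result.

\section{Result}
Our main results are the following two theorems.

\begin{theorem}
\label{thm1}
Let $c,\delta>0$ be constants. Suppose that an $(\ell,\epsilon)$-blind
protocol has advantage $\beta$ and average cost $q$, and that for all
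shapes of sufficiently large size
\begin{eqnarray*}
\beta-\epsilon\ge N^{-c},\qquad
\ell+q\le(\beta-\epsilon)N^{1-\delta}.
\end{eqnarray*}
Then ${\rm BQP}\subseteq{\rm NP}/\poly\cap{\rm coNP}/\poly$.
\end{theorem}

\begin{theorem}
\label{thm2}
Let $c,\delta>0$ be constants. Suppose that a strongly
$(\ell,\epsilon)$-blind protocol has advantage $\beta$ and worst-case
cost $q$, and that for all shapes of sufficiently large size
\begin{eqnarray*}
\beta-\epsilon\ge N^{-c},\qquad \ell+q\le N^{1-\delta}.
\end{eqnarray*}
Then ${\rm BQP}\subseteq{\rm P}^{\rm NP}/\poly$.
\end{theorem}

The consequence for BQP obtained in Refs.~\cite{AFK,ACGK} is the case
$\ell=q=\epsilon=0$ of Theorem~\ref{thm1}.

The plan is to treat the log as additional leakage, and then to let Alice
delegate the parity of the answers to many short instances. The leakage
cannot reveal much about all of them. For an instance that stays hidden,
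a few fixed records can take the place of Bob. We begin with three
ingredients shared by the two proofs.

{\it Counting.}---
Say that $(C,r)$ is consistent with $v$ if Alice, given the replies in
$v$, makes exactly the requests in $v$ and then stops. Let $s(v)$ be
$2^{-m}$ times the probability that Bob and the device give the replies
in $v$ when they receive the requests in $v$. This number does not depend
on $C$ or $r$. Hence
\begin{eqnarray}
P_C(v,b)=s(v)\,
\#\{r:\mbox{$(C,r)$ is consistent with $v$ and gives output $b$}\}.
\label{count}
\end{eqnarray}
Membership in this set can be tested by a Boolean circuit of size
$\poly(N)$. We use the following known facts about such counts.

\begin{lemma}
\label{approx}
Let $B(x,u)$ be a Boolean circuit of size $S$, let $\#(x)$ be the number
of strings $u$ with $B(x,u)=1$, and let $0<\eta<1$.
\begin{itemize}
\item[(a)]
For every real $\Theta>0$ there is a nondeterministic circuit of size
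$\poly(S,1/\eta)$ that accepts every $x$ with $\#(x)\ge\Theta$ and
rejects every $x$ with $\#(x)\le(1-\eta)\Theta$.
\item[(b)]
There is a circuit with SAT-oracle gates, of size $\poly(S,1/\eta)$, that
outputs for every $x$ a number between $(1-\eta)\#(x)$ and
$(1+\eta)\#(x)$.
\end{itemize}
\end{lemma}

Part (a) is the set lower bound protocol of Goldwasser and
Sipser~\cite{GS}, and part (b) is Stockmeyer's approximate
counting~\cite{Stockmeyer}. In both, the error probability is reduced
below $2^{-|x|}$ and the random bits are then fixed.

{\it An ideal experiment.}---
From now on we write
\begin{eqnarray*}
\theta=\frac{1-\beta}{2},\qquad
\gamma=\beta-\epsilon>0,\qquad
\eta=\frac{\gamma}{4}.
\end{eqnarray*}
The next lemma removes the statistical error and bounds the information
in the whole record.

\begin{lemma}
\label{ideal}
Fix a shape and an $(\ell,\epsilon)$-blind protocol with advantage
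$\beta$. For each valid $C$ there is a distribution $\tilde P_C(v,b)$,
with $b\in\{0,1,\perp\}$, such that
\begin{eqnarray}
&&\tilde P_C(v,b)\le P_C(v,b)\quad\mbox{for } b\in\{0,1\},
\label{dom}\\
&&\sum_v\tilde P_C(v,f(C))\ge\theta+\gamma,\qquad
\sum_vP_C(v,1-f(C))\le\theta,
\label{gap}
\end{eqnarray}
and the following hold.
\begin{itemize}
\item[(a)]
If the average cost is $q>0$, then under $\tilde P$, for every
distribution of valid $C$,
\begin{eqnarray*}
I(C;v)\le\Lambda\equiv\ell+q\,[\kappa+\log(e+e/q)].
\end{eqnarray*}
\item[(b)]
If the blindness is strong and the worst-case cost is $q$, then there is
a distribution $Q^*$ such that $\tilde P_C(v)\le2^{\Lambda^*}Q^*(v)$ for
all valid $C$ and all $v$, where $\Lambda^*\equiv\ell+\kappa q+1$.
\end{itemize}
\end{lemma}

{\it Proof}.---
For $b\in\{0,1\}$ put
\begin{eqnarray*}
\tilde P_C(\tau,\lambda,b)=
P_C(\tau,\lambda,b)\min\{1,R_C(\tau)/P_C(\tau)\},
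\end{eqnarray*}
which is read as zero if $P_C(\tau)=0$. Give the remaining probability
$(R_C(\tau)-P_C(\tau))_+$ to the transcript $\tau$ with the empty log and
$b=\perp$. The marginal of $\tau$ is then $R_C$. Eq.~(\ref{dom}) is
immediate. The total probability removed from $P_C$ is
$\sum_\tau(P_C(\tau)-R_C(\tau))_+\le\epsilon$. Since
$(1+\beta)/2-\epsilon=\theta+\gamma$, correctness gives Eq.~(\ref{gap}).

For (a), let $J$ be the number of entries of the log. Under $\tilde P$ we
still have $\Ex J\le q$. Among distributions on the nonnegative integers
with a given mean, the geometric one has the largest entropy, so
\begin{eqnarray*}
H(J)\le\log(1+q)+q\log(1+1/q)\le q\log(e+e/q).
\end{eqnarray*}
Therefore
$I(C;v)\le I(C;\tau)+H(\lambda)\le\ell+H(J)+\kappa\Ex J\le\Lambda$.

For (b), there are at most $2^{\kappa q+1}$ logs with at most $q$
entries. Let $Q^*$ be the product of $Q$ and the uniform distribution on
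these logs. For such a log,
$\tilde P_C(\tau,\lambda)\le R_C(\tau)\le2^\ell Q(\tau)\le
2^{\Lambda^*}Q^*(\tau,\lambda)$. Other logs have probability zero.
\hfill$\square$

{\it Parity programs.}---
Fix $L\in{\rm BQP}$ and an input length $n$. Let $A_1$ and $A_0$ be the
sets of yes and no instances of length $n$, let $A=A_0\cup A_1$, and let
$g(x)\in\{0,1\}$ be the answer to $x\in A$. By error reduction and
insertion of swaps, we can construct from $x$ in polynomial time a
nearest-neighbor circuit $V_x$ on qubits $2,\dots,w$, with
$n\le w=\poly(n)$, that starts from the all-zero state and leaves $g(x)$
in qubit 2 with error probability at most $2^{-2n-6}$.

Let the block $U_x$ consist of $V_x$, a CNOT from qubit 2 to qubit 1, and
$V_x^\dagger$. (Here $T^\dagger=T^7$.) For each bit $b$,
\begin{eqnarray}
\big\|\,U_x|b\rangle|0^{w-1}\rangle-
|b\oplus g(x)\rangle|0^{w-1}\rangle\,\big\|\le2\cdot2^{-n-3}.
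\label{block}
\end{eqnarray}
Pad all blocks to a common depth $d_0=\poly(n)$, and put $N_0=wd_0$. We
also allow an empty block $U_\emptyset$, made of $d_0$ idle layers, and
set $g(\emptyset)=0$.

For $t\le2^n$ and $z\in(A\cup\{\emptyset\})^t$, let
$C(z)=U_{z_t}\cdots U_{z_1}$. We say that slot $j$ holds $z_j$. The errors
in Eq.~(\ref{block}) add up to at most $1/4$ in norm. Thus $C(z)$ is valid
and
\begin{eqnarray}
f(C(z))=g(z_1)\oplus\cdots\oplus g(z_t).
\label{parity}
\end{eqnarray}
All these programs have the same shape, of size $N=tN_0$. In
Lemmas~\ref{main1} and \ref{main2}, the parameters of the protocol are
taken at this shape.

\begin{lemma}
\label{main1}
In case (a) of Lemma~\ref{ideal}, suppose that $\Lambda\le\gamma t/16$.
Then a nondeterministic circuit of size $\poly(N,1/\gamma)$ accepts all
of $A_1$ and rejects all of $A_0$.
\end{lemma}

{\it Proof}.---
First we find a short list of ways to fill $t-1$ slots such that every
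yes instance is hidden by one of them. This step follows Dell's
version~\cite{Dell} of an argument of Drucker~\cite{Drucker}.

For $y\in A_1^t$, consider the following experiment. Draw
$K\in\{0,1\}^t$ uniformly. Put $y_j$ in slot $j$ if $K_j=1$, and leave the
slot empty otherwise. Draw $v$ from $\tilde P_C$ for the resulting program
$C$. Let $I_j(y)=I(K_j;v)$. The bits $K_j$ are independent, and $v$
depends on $K$ only through $C$, so
\begin{eqnarray*}
\sum_{j=1}^tI_j(y)\le I(K;v)=I(C;v)\le\frac{\gamma t}{16}.
\end{eqnarray*}
Hence $I_j(y)\le\gamma/8$ for at least half of the indices $j$.

A {\it context} consists of an index $i$ and of instances $y_j\in A_1$ for
all $j\ne i$. It {\it covers} $x\in A_1$ if $I_i(y)\le\gamma/8$ when
$y_i=x$. Let $W\subseteq A_1$ be nonempty, and draw $y\in W^t$ and $i$
uniformly. The resulting context covers $y_i$ with probability at least
$1/2$, and $y_i$ is uniform in $W$ and independent of the context. So some
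context covers at least half of $W$. Applying this repeatedly to the
instances not yet covered, we get at most $n+1$ contexts that together
cover $A_1$.

It now suffices to construct, for one context, a nondeterministic circuit
that accepts every instance it covers and rejects all of $A_0$. The OR of
these circuits proves the lemma.

Fix a context. For $x\in A\cup\{\emptyset\}$, put $x$ in slot $i$ and fill
the other slots according to uniform bits $K_j$, as above. If the output
$b$ is a bit, call $b\oplus\bigoplus_{j\ne i}K_j$ the {\it verdict}. By
Eq.~(\ref{parity}), the verdict equals $g(x)$ exactly when $b=f(C)$. Let
$p_x(v)$ be the probability, under $P$, that the record is $v$ and the
verdict is 1. Let $\tilde p_x(v)$ be the same probability under
$\tilde P$, and let $\mu_x(v)$ be the probability of the record $v$ under
$\tilde P$. Then $\tilde p_x\le p_x$ and $\tilde p_x\le\mu_x$, and
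Eq.~(\ref{gap}) gives
\begin{eqnarray}
\sum_v\tilde p_x(v)\ge\theta+\gamma\quad(x\in A_1),\qquad
\sum_vp_x(v)\le\theta\quad(x\in A_0).
\label{verdict}
\end{eqnarray}

Suppose that $x$ is covered. Put
$\pi_v=\mu_x(v)/[\mu_x(v)+\mu_\emptyset(v)]$ wherever the denominator is
positive. With $h_2$ the binary entropy,
\begin{eqnarray*}
I_i(y)=\sum_v\frac{\mu_x(v)+\mu_\emptyset(v)}{2}\,[1-h_2(\pi_v)].
\end{eqnarray*}
For $0\le\pi\le1$ we have $(4\pi-3)_+\le(2\pi-1)^2\le2[1-h_2(\pi)]$. The
first inequality follows from $(2\pi-1)^2-(4\pi-3)=4(1-\pi)^2$, and the
second from Pinsker's inequality. Consequently
\begin{eqnarray*}
\sum_v(\mu_x(v)-3\mu_\emptyset(v))_+
=\sum_v[\mu_x(v)+\mu_\emptyset(v)](4\pi_v-3)_+
\le4I_i(y)\le\frac{\gamma}{2}.
\end{eqnarray*}
We also have, for each $v$,
\begin{eqnarray*}
\min\{p_x,3\mu_\emptyset\}
\ge\tilde p_x-(\tilde p_x-3\mu_\emptyset)_+
\ge\tilde p_x-(\mu_x-3\mu_\emptyset)_+.
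\end{eqnarray*}
Summing over $v$ and using Eq.~(\ref{verdict}), we find that every covered
$x$ satisfies
\begin{eqnarray}
\sum_v\min\{p_x(v),3\mu_\emptyset(v)\}\ge\theta+\frac{\gamma}{2}.
\label{overlap}
\end{eqnarray}

Next we turn this gap into a test. Draw $v$ from $\mu_\emptyset$ and $u$
uniformly from $(0,1]$. By Eq.~(\ref{count}), $p_x(v)$ equals
$2^{1-t}s(v)$ times the number of pairs $((K_j)_{j\ne i},r)$ accepted by a
circuit of size $\poly(N)$, in which $v$ and the context are hardwired. By
Lemma~\ref{approx}(a), there is a nondeterministic circuit $G_{v,u}$ of
size $\poly(N,1/\gamma)$ that
\begin{eqnarray*}
&&\mbox{accepts $x$ if }p_x(v)\ge3u\mu_\emptyset(v),\\
&&\mbox{rejects $x$ if }p_x(v)\le(1-\eta)\,3u\mu_\emptyset(v).
\end{eqnarray*}
(If $s(v)=0$, it rejects everything.) The numbers $s(v)$,
$\mu_\emptyset(v)$, and $u$ enter only through the threshold $\Theta$,
which may be rounded up to an integer. They need not be computable.

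If $x$ is covered, then by Eq.~(\ref{overlap})
\begin{eqnarray*}
\Pr_{v,u}[G_{v,u}\mbox{ accepts }x]
\ge\frac13\sum_v\min\{p_x(v),3\mu_\emptyset(v)\}
\ge\frac{\theta+\gamma/2}{3}.
\end{eqnarray*}
If $x\in A_0$, then by Eq.~(\ref{verdict})
\begin{eqnarray*}
\Pr_{v,u}[G_{v,u}\mbox{ accepts }x]
\le\sum_v\frac{p_x(v)}{3(1-\eta)}
\le\frac{\theta}{3(1-\eta)}
\le\frac{\theta+\gamma/6}{3},
\end{eqnarray*}
where we used $\theta\le1/2$ and $\eta=\gamma/4\le1/4$.

Take $O(n/\gamma^2)$ independent pairs $(v,u)$, and accept if at least a
fraction $(\theta+\gamma/3)/3$ of the circuits $G_{v,u}$ accept. This is
again a nondeterministic circuit, since it can guess a witness for each
$G_{v,u}$ and count the valid ones. By Hoeffding's inequality it errs with
probability less than $2^{-n}$ on each $x$ that is covered or lies in
$A_0$. Some choice of the pairs therefore works for all such $x$.
\hfill$\square$

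{\it Proof of Theorem~\ref{thm1}}.---
We may assume $\delta<1$. Take $t=N_0^{\lceil2/\delta\rceil}$. Then
$N=\poly(n)$ and $t\ge N^{1-\delta/2}$, and $t\le2^n$ for large $n$. Since
$q$ is only an upper bound, we may raise it to
$\gamma N^{1-\delta}\ge N^{-c}$. Then $\log(e+e/q)=O(\log N)$, and
\begin{eqnarray*}
\Lambda=O(\gamma N^{1-\delta}\log N)\le\frac{\gamma t}{16}
\end{eqnarray*}
for large $n$. Lemma~\ref{main1} gives $L\in{\rm NP}/\poly$. The same
argument applies to the complement of $L$, which is also in BQP.
\hfill$\square$

When $\gamma$ is small, Lemma~\ref{main1} tolerates little leakage. The
reason is that the whole advantage might come from the rare runs that
expose slot $i$. Under worst-case bounds we can overcome this by fixing
exposed slots one after another.

\begin{lemma}
\label{main2}
In case (b) of Lemma~\ref{ideal}, suppose that
$\Lambda^*+\log(4/\gamma)\le t$. Then a circuit with SAT-oracle gates, of
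size $\poly(N,1/\gamma)$, computes $g$ on $A$.
\end{lemma}

{\it Proof}.---
Write $\chi(x)=(-1)^{g(x)}$. We claim that for every distribution $D$ on
$A$ there is a function $h$, with values in the multiples of $1/20$ in
$[-1,1]$, such that
\begin{eqnarray}
\Ex_{x\sim D}[\chi(x)h(x)]\ge\frac15,
\label{corr}
\end{eqnarray}
and $h$ has a SAT-oracle circuit of size $S=\poly(N,1/\gamma)$, where $S$
does not depend on $D$. The claim implies the lemma. Indeed, there are
finitely many such functions, so the minimax theorem gives a distribution
on them with $\Ex_h[\chi(x)h(x)]\ge1/5$ for every $x\in A$. By Hoeffding's
inequality and a union bound, some sum of $O(n)$ of them has the sign
$\chi(x)$ for every $x\in A$.

To prove the claim, we first select a single record. For $z\in A^t$ and
$C=C(z)$, put
\begin{eqnarray*}
\Delta_v(z)=(1-\eta)\tilde P_C(v,f(C))-(1+\eta)P_C(v,1-f(C)).
\end{eqnarray*}
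By Eq.~(\ref{gap}), $\sum_v\Delta_v(z)\ge\gamma-2\eta=\gamma/2$. If
$Q^*(v)=0$, then $\Delta_v\le0$. Hence there is a record $v$ with
$Q^*(v)>0$ and $\Ex_{z\sim D^t}\Delta_v(z)\ge\gamma Q^*(v)/2$. Fix it, and
let $F=\Delta_v/Q^*(v)$. Then
\begin{eqnarray}
\Ex_{z\sim D^t}F(z)\ge\frac{\gamma}{2},\qquad
F(z)\le2^{\Lambda^*}\quad\mbox{for all }z\in A^t.
\label{Fbounds}
\end{eqnarray}

Next we select a slot. The distribution $D$ need not be efficiently
samplable, so we will replace it by short lists in the later slots. Let
$M=32(t+1)$. Draw instances $z_1,\dots,z_t$ and lists $Y_1,\dots,Y_t$ of
$M$ instances each, all independently from $D$. For $0\le j\le t$, let
$F_j$ be the average of $F(z_1,\dots,z_j,y_{j+1},\dots,y_t)$ over all
choices of entries $y_{j+1}\in Y_{j+1},\dots,y_t\in Y_t$. Define
\begin{eqnarray*}
a_j=2^j\frac{\gamma}{4},\qquad \Phi_j=\Ex\,(F_j-a_j)_+.
\end{eqnarray*}
By Eq.~(\ref{Fbounds}), $\Phi_0\ge\Ex F_0-a_0\ge\gamma/4$. Also
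$\Phi_t=0$, because $a_t\ge2^{\Lambda^*}$.

For $j\ge1$, call $\omega=(j;z_1,\dots,z_{j-1};Y_{j+1},\dots,Y_t)$ a
{\it setting}. Let $F^\omega(x)$ be the value of $F_j$ when $z_j=x$, and
let
\begin{eqnarray*}
\psi^\omega(x)={\rm clip}\big(F^\omega(x)/a_j\big),\qquad
{\rm clip}(a)=\max\{-1,\min\{1,a\}\}.
\end{eqnarray*}
We show that some setting satisfies
\begin{eqnarray}
\Ex_{x\sim D}\psi^\omega(x)>\frac14.
\label{good}
\end{eqnarray}
Suppose that none does. For every $x$ we have
$F^\omega(x)\le a_j\psi^\omega(x)+(F^\omega(x)-a_j)_+$. Average this over
$x\in Y_j$, and let $\bar\psi$ denote the average of $\psi^\omega$ over
$Y_j$. The left side becomes $F_{j-1}$. Subtracting $a_{j-1}=a_j/2$ and
taking positive parts gives
\begin{eqnarray*}
(F_{j-1}-a_{j-1})_+\le a_j\Big(\bar\psi-\frac12\Big)_+
+\frac1M\sum_{x\in Y_j}(F^\omega(x)-a_j)_+.
\end{eqnarray*}
The entries of $Y_j$ are independent samples of $D$, independent of
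$\omega$. So the last term has expectation $\Phi_j$, and Hoeffding's
inequality gives $\Pr[\bar\psi>1/2]\le e^{-M/32}=e^{-(t+1)}$. Thus
$\Phi_{j-1}\le\Phi_j+a_je^{-(t+1)}$. Summing over $j$,
\begin{eqnarray*}
\frac{\gamma}{4}\le\Phi_0\le e^{-(t+1)}\sum_{j=1}^ta_j
<\Big(\frac2e\Big)^{t+1}\frac{\gamma}{4},
\end{eqnarray*}
which is a contradiction.

Finally, fix a setting that satisfies Eq.~(\ref{good}). Put
$z_1,\dots,z_{j-1}$ in the first slots, $x$ in slot $j$, and a uniformly
chosen entry of $Y_i$ in each slot $i>j$. Run the protocol. Let the
verdict be the XOR of the output with the answers to all slots other than
$j$. For $\sigma\in\{0,1\}$, let $p^\sigma(x)$ be the probability under
$P$ that the record is $v$ and the verdict is $\sigma$, divided by
$Q^*(v)$. By Eqs.~(\ref{dom}) and (\ref{parity}),
\begin{eqnarray}
F^\omega(x)\le(1-\eta)\,p^{g(x)}(x)-(1+\eta)\,p^{1-g(x)}(x).
\label{Fle}
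\end{eqnarray}
The setting contains at most $tM$ instances. We hardwire them, their
answers, and $v$. By Eq.~(\ref{count}), $p^\sigma(x)$ is then a constant,
the same for both $\sigma$, times the number of choices of list indices
and of $r$ accepted by a circuit of size $\poly(N)$.
Lemma~\ref{approx}(b) gives estimates $\hat p^\sigma(x)$ with relative
error at most $\eta$. By Eq.~(\ref{Fle}),
\begin{eqnarray*}
\chi(x)\,[\hat p^0(x)-\hat p^1(x)]\ge F^\omega(x).
\end{eqnarray*}
Let $h_0={\rm clip}((\hat p^0-\hat p^1)/a_j)$. Since clip is odd and
nondecreasing, $\chi h_0\ge\psi^\omega$ on $A$. Let $h$ be $h_0$ rounded
down to a multiple of $1/20$. It is a nondecreasing function of the
difference of the two estimated counts, so it can be computed by comparing
that difference with 40 hardwired thresholds. By Eq.~(\ref{good}),
$\Ex_D[\chi h]\ge1/4-1/20=1/5$, which is Eq.~(\ref{corr}).
\hfill$\square$

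{\it Proof of Theorem~\ref{thm2}}.---
Again assume $\delta<1$ and take $t=N_0^{\lceil2/\delta\rceil}$. For large
$n$,
\begin{eqnarray*}
\Lambda^*+\log(4/\gamma)=O(N^{1-\delta}\log N)\le N^{1-\delta/2}\le t.
\end{eqnarray*}
Lemma~\ref{main2} gives $L\in{\rm P}^{\rm NP}/\poly$.
\hfill$\square$

We never used $A=\{0,1\}^n$, so both theorems hold for promise problems
as well. We next show that the trade-off in Theorem~\ref{thm1} is
attained, up to the factor $N^\delta$ and logarithms, by choosing at
random among known protocols.

\begin{proposition}
\label{opt}
Let $\alpha_1,\alpha_2,\alpha_3\ge0$ be dyadic rationals, computable from
the shape in time $\poly(N)$, with sum at most 1. There is an
$(\ell,\epsilon)$-blind protocol with advantage $\beta$ and average cost
$q$, where
\begin{eqnarray*}
\beta=(\alpha_1+\alpha_2+\alpha_3)(1-N^{-\Omega(\log N)}),\quad
\epsilon=\alpha_1,\quad
\ell=O(\alpha_2N),\quad
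q=O(\alpha_3N\log^2N).
\end{eqnarray*}
\end{proposition}

{\it Proof}.---
Alice takes branch $i\in\{1,2,3\}$ with probability $\alpha_i$. Otherwise
she outputs a random bit. In branches 1 and 2 she sends $C$, and Bob
returns the majority of $\lceil\log^2N\rceil$ runs. In branch 3 she takes
the majority of the same number of runs of the protocol of
Ref.~\cite{BFK}. Each run uses a brickwork state of $O(w)\times O(d)$
qubits, and its transcript is independent of $C$. This gives $\beta$ and
$q$. To obtain $R_C$, replace the transcript of branch 1 by a fixed one.
The branch is independent of $C$, and only branch 2 now carries
information, so $I(C;\tau)\le\alpha_2H(C)=O(\alpha_2N)$.
\hfill$\square$

Thus $\ell+q=O((\beta-\epsilon)N\log^2N)$ is achievable for every
inverse-polynomial value of $\beta-\epsilon$, with either $\ell=0$ or
$q=0$. With $\alpha_2=\alpha_3=0$, an advantage negligibly below
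$\epsilon$ costs nothing. The threshold $\beta=\epsilon$ in both theorems
is therefore sharp.

We end this section with two extensions. The first reduces the remaining
gap to a polylogarithmic factor under a stronger assumption.

\begin{corollary}
\label{cor1}
Suppose that some language in BQP has no nondeterministic circuits of size
$O(2^{n^a})$, where $0<a<1$. Then there is a constant $\nu$ such that no
$(\ell,\epsilon)$-blind protocol with advantage $\beta$ and average cost
$q$ satisfies $\beta-\epsilon\ge1/\poly(N)$ and
$\ell+q\le(\beta-\epsilon)N/(\log N)^\nu$ for all large shapes.
\end{corollary}

{\it Proof}.---
Use that language, with $t=2^{\lfloor n^{a/2}\rfloor}$. Then
$\log N=\Theta(n^{a/2})$, so $N_0\le(\log N)^{\nu-2}$ for large $n$ and a
constant $\nu$ that does not depend on the protocol. After raising $q$ to
$\gamma N/(\log N)^\nu$, we have
$\Lambda=O(\gamma N/(\log N)^{\nu-1})=O(\gamma t/\log N)$.
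Lemma~\ref{main1} gives nondeterministic circuits of size
$2^{O(n^{a/2})}$, contrary to the assumption.
\hfill$\square$

The second extension lets Alice send a short entangled state without
counting the gates that prepare it. We require that the state can be
computed classically in time exponential in its length. This holds if she
prepares $k$ qubits with polynomially many gates on $O(k)$ qubits. Some
condition is needed, since otherwise the state could be $|f(C)\rangle$
under a one-time pad.

\begin{corollary}
\label{cor2}
Suppose that, before step 2, Alice may also send Bob a $k$-qubit state
$\rho_{C,r}$ at no cost, and that its matrix entries can be computed to
$j$ bits in classical time $\poly(N,2^k,j)$. For $k=O(\log N)$,
Theorems~\ref{thm1} and \ref{thm2} remain true. For $k=\poly(\log N)$,
they remain true with circuits of quasipolynomial size in their
conclusions.
\end{corollary}

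{\it Proof}.---
The probability of the replies in $v$, given the requests, is now
${\rm Tr}(E_v\rho_{C,r})$ for an operator $E_v\ge0$ that is independent of
$C$ and $r$. For fixed $(C,r)$, the operators of the consistent records
form a POVM, so their traces sum to $2^k$. We ignore records with $E_v=0$.

Let $j=k+3+\lceil\log(1/\gamma)\rceil$. With an approximation of
$E_v/{\rm Tr}E_v$ hardwired, a circuit of size $\poly(N,2^k,j)$ computes
an integer $Z_v(C,r)\ge0$ such that
\begin{eqnarray*}
0\le\frac{{\rm Tr}(E_v\rho_{C,r})}{{\rm Tr}E_v}-2^{-j}Z_v(C,r)\le2^{2-j}.
\end{eqnarray*}
Let $P'_C(v,b)$ be $2^{-m-j}\,{\rm Tr}E_v$ times the number of pairs
$(r,u)$ such that $(C,r)$ is consistent with $v$ and gives output $b$, and
$u$ is an integer with $0\le u<Z_v(C,r)$. Then $P'_C\le P_C$, and the
total difference is at most $2^{k+2-j}\le\gamma/2$.

For $b\in\{0,1\}$, replace $\tilde P_C(v,b)$ by its minimum with
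$P'_C(v,b)$, and move the excess to $(v,\perp)$. The marginal of $v$ does
not change. All conclusions of Lemma~\ref{ideal} thus hold with $P'$ and
$\gamma/2$ in place of $P$ and $\gamma$. The proofs of Lemmas~\ref{main1}
and \ref{main2} use only these conclusions and the fact that, for fixed
$v$, $P_C(v,b)$ is a constant times a count of strings accepted by a small
circuit. They now yield circuits of size $\poly(N,2^k,1/\gamma)$, and the
same choice of $t$ completes the proof.
\hfill$\square$

\section{Discussion}
We have shown that, unless BQP has small nondeterministic circuits, no
information-theoretically secure protocol does substantially better than a
random choice among guessing, revealing the program, and running the
protocol of Ref.~\cite{BFK}. The proofs run the protocol only on the
programs $C(z)$. The bounds therefore persist if the algorithm is public
and only its input $z$ is secret.

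Both complexity assumptions have oracle evidence. Aaronson, Ingram, and
Kretschmer~\cite{AIK} constructed an oracle relative to which
${\rm BQP}={\rm P}^{\#{\rm P}}$ and the polynomial hierarchy is infinite,
and deduced that ${\rm BQP}\not\subseteq{\rm NP}/\poly$ relative to it. The
same oracle gives ${\rm BQP}\not\subseteq{\rm P}^{\rm NP}/\poly$. Otherwise
we would have $\Pi_2^p\subseteq\Sigma_2^p/\poly$, and the hierarchy would
collapse by Yap's theorem~\cite{Yap}, which relativizes.

Our bounds do not apply to computational security. Under the Learning With
Errors assumption the client can be classical~\cite{Mahadev}. In the random
oracle model her quantum work can be independent of the size of the
circuit~\cite{Zhang}. Theorem~\ref{thm1} indicates that the latter saving
has no information-theoretic counterpart. Savings for restricted families
of programs~\cite{SBQC} are also consistent with our results.

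Mantri, P\'erez-Delgado, and Fitzsimons~\cite{Mantri} and Davies and
Kay~\cite{DK} proved unconditional lower bounds on quantum communication
for a different task, in which a hidden gate has to be applied to a quantum
state. Ref.~\cite{DK} also assumes that the resulting state is Pauli
padded. Our Alice needs only one classical bit, and Bob need not carry out
her circuit in any form. In this setting a complexity assumption is
unavoidable, because if ${\rm PromiseBQP}={\rm PromiseBPP}$ she needs no
server.

The proofs draw on several earlier ideas. Placing transcripts in the advice
and examining the client's consistent random strings goes back to
Ref.~\cite{AFK}; see also Refs.~\cite{ACGK,MV}. Packing many instances into
one, so that one of them is forgotten, comes from the study of instance
compression~\cite{FS,Drucker,Dell}, and Ball {\it et al.}~\cite{Ball}
formulated it in terms of mutual information. For two-sided error, those
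works treat non-interactive maps and end by comparing efficiently samplable
distributions. That step is unavailable here, since a transcript cannot be
sampled without Bob. Dell and van Melkebeek~\cite{DvM} allow interaction,
but they bound the length of the client's messages and do not allow
two-sided error. The one-sided test based on Eq.~(\ref{overlap}) handles
interaction, long messages, and two-sided error together, and gives the
sharp dependence on $\beta-\epsilon$. The potential $\Phi_j$ in
Lemma~\ref{main2} is in the spirit of density-increment arguments such as
that of Ref.~\cite{GLMWZ}, and the minimax step is the one familiar from
hard-core lemmas~\cite{Imp}.

Two questions remain. First, our conclusions use advice, as do those of
Refs.~\cite{AFK,ACGK,MV}. They do not imply the uniform containment
${\rm BQP}\subseteq{\rm NP}$ that Ref.~\cite{MK} obtains for its
single-bit protocols, and we do not know a uniform conclusion for general
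protocols. Second, apart from Corollary~\ref{cor2}, we count Alice's
quantum operations and not the qubits she exchanges. The two numbers are
proportional for clients who prepare or measure single qubits. It is open
whether a client who can run deep circuits on $N^{0.1}$ qubits can manage
with that many qubits of communication.

\end{document}
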